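\documentclass[10pt,oneside,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}

\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\Lie{{\mathcal L}}
\newcommand\hook{\mathbin{\lrcorner}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}

\begin{document}
\title{Rigidity of weakly integrable generalized $G_2$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study generalized $G_2$-structures with constant dilaton which are weakly integrable with respect to a closed $3$-form. Fino and Tomassini obtained compact examples from hypo $SU(3)$-structures in dimension $7$ and asked whether there are others. We show that every elliptic affine sphere in $\R^4$ gives a local example, while the complete examples are exactly the unit cotangent bundles of complete oriented flat $4$-orbifolds with isolated singularities. Moreover, without the hypo condition and for both parities, we prove that every compact example with infinite fundamental group is covered by $S^3\times\R^4$ or by $S^3\times S^3\times\R$.
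\end{abstract}
\maketitle

\section{Introduction}

Generalized $G_2$-structures were defined by Witt \cite{W} in the framework of Hitchin's generalized geometry \cite{H}. On a $7$-manifold $M$ such a structure is a stable form $\rho$ of even or odd degree. It determines a Riemannian metric, a $B$-field, a function $\phi$ called the dilaton, two unit spinors $\Psi_\pm$ and a companion form $\hat\rho$ of the opposite parity. Given a closed $3$-form $H$, the structure is {\em weakly integrable} if
$$
d\rho+H\wedge\rho=\lambda\hat\rho
$$
for a constant $\lambda\neq0$. In this paper $H$ is always closed and the dilaton is always constant.

Witt left open the existence of compact solutions. Fino and Tomassini \cite{FT} found solutions with constant dilaton on quotients of $SU(2)\ltimes{\mathbb H}$. These come from $SU(3)$-structures $(\eta,\omega,\psi=\psi_++i\psi_-)$ which satisfy
\begin{equation}\label{hypo}
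d\omega=0,\qquad d(\psi_\pm\wedge\eta)=0.
\end{equation}
The same equations hold on every oriented hypersurface of a Calabi--Yau $4$-fold and, by analogy with \cite{CS}, we call such structures {\em hypo}. In \cite[Section 4]{FT} it is asked whether other hypo structures give rise to weakly integrable generalized $G_2$-structures with respect to a closed $3$-form.

This question is part of a classification problem. Each spinor $\Psi_\pm$ defines a strong $G_2$-structure with torsion whose characteristic connection is Ricci-flat. The global structure of compact manifolds of this kind is listed as an open problem in the recent survey \cite{FF2} (see also \cite{FF1}). Classification results are known for homogeneous structures \cite{FMR} and for parallel torsion \cite{MS,P}, and topological restrictions on related geometries are obtained in \cite{S}. We will assume neither homogeneity nor parallel torsion.

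We answer the question of \cite{FT}, and the answer depends on completeness. After some preliminaries, in section 3 we associate a solution with every elliptic affine sphere in $\R^4$ (Proposition \ref{local}). Hence there is an infinite-dimensional family of local solutions. In section 4 we prove that {\em the complete solutions are exactly the unit cotangent bundles of complete oriented flat $4$-orbifolds with isolated singular points} (Theorem \ref{main1}). In particular, every compact solution is finitely covered by $S^3\times T^4$. The proof starts from an ordinary differential equation along the Reeb flow, which leaves two algebraic types for $H$. One type contradicts completeness. The other produces a foliation by affine spheres, to which we apply a theorem of Calabi \cite{C}. For the use of affine spheres in semi-flat Calabi--Yau geometry see \cite{LYZ}.

In section 5 we drop the condition \eqref{hypo}, and we allow both parities and any angle between the spinors. We prove that {\em a compact weakly integrable generalized $G_2$-manifold with constant dilaton and infinite fundamental group is covered by $S^3\times\R^4$ or by $S^3\times S^3\times\R$}, with a bi-invariant metric and its Cartan $3$-form (Theorem \ref{main2}). The Cheeger--Gromoll theorem \cite{CG} only splits off a line, and the point is to show that the torsion of the remaining $6$-manifold is parallel. We do this by means of a Bochner formula along a canonical $2$-dimensional foliation. Strong $G_2$-structures in general are not rigid in this way, as one sees by multiplying by a circle the non-flat structures on $S^1\times S^2\times S^3$ of \cite{ALL}.

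We do not obtain the full classification for constant dilaton: the case of finite fundamental group, without the condition \eqref{hypo}, remains open (Remark \ref{open}).

\section{Generalized $G_2$-structures with constant dilaton}

In this section we fix the notation and collect the facts from \cite{W,FT,FI} that we need. Manifolds are connected, and vectors are identified with $1$-forms by the metric $g$. If $(e^i)$ is an orthonormal coframe, the forms $e^{i\ldots j}=e^i\wedge\dots\wedge e^j$ have unit norm.

An $SU(3)$-structure on a $7$-manifold is given locally by
$$
\eta=e^7,\qquad \omega=\frac i2\sum_{\alpha=1}^3\theta^\alpha\wedge\bar\theta^\alpha,\qquad \psi=\theta^1\wedge\theta^2\wedge\theta^3,
$$
where $\theta^\alpha=e^{2\alpha-1}+ie^{2\alpha}$. We call $\theta=(\theta^1,\theta^2,\theta^3)^T$ an {\em adapted coframe}. One has $\psi_+\wedge\psi_-=\frac23\omega^3$. Let $R$ be the vector field dual to $\eta$. A form $\gamma$ is {\em horizontal} if $R\hook\gamma=0$.

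The associated generalized $G_2$-structure of odd type and its companion are
\begin{equation}\label{rho}
\rho=\eta-\psi_--\tfrac12\omega^2\wedge\eta,\qquad \hat\rho=\omega+\psi_+\wedge\eta-\tfrac16\omega^3.
\end{equation}
Put $d_H=d+H\wedge$. As in \cite{FT}, the equation $d_H\rho=\lambda\hat\rho$ reads
\begin{equation}\label{weak}
\left\{
\begin{array}{l}
d\eta=\lambda\omega,\\[3pt]
d\psi_-=(H-\lambda\psi_+)\wedge\eta,\\[3pt]
H\wedge\psi_-=-\frac13\lambda\omega^3.
\end{array}\right.
\end{equation}
Thus $\eta$ is a contact form with Reeb field $R$. The rescaled forms $(\lambda\eta,\lambda^2\omega,\lambda^3\psi,\lambda^2H)$ solve the same system with $\lambda=1$.

\begin{lemma}\label{basic}
A solution of \eqref{weak} with $dH=0$ is hypo if and only if $H\wedge\omega=0$. In this case $H$ is horizontal and $\Lie_RH=0$.
\end{lemma}

\begin{proof}
The equations $d\omega=0$ and $d(\psi_-\wedge\eta)=0$ follow from \eqref{weak}. Since $d_H^2=0$, we have $d_H\hat\rho=0$, whose component of degree $5$ is
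$$
d(\psi_+\wedge\eta)+H\wedge\omega=0.
$$
This gives the equivalence. If $H\wedge\omega=0$, then $(R\hook H)\wedge\omega=0$. The wedge product with $\omega$ is injective on horizontal $2$-forms, so $R\hook H=0$, and $\Lie_RH=0$ by Cartan's formula.
\end{proof}

For arbitrary parity, angle and $B$-field we use spinors. Our convention is $X\cdot X=-|X|^2$, so that $1$-forms and $2$-forms act skew-symmetrically on the real spinor bundle, and $3$-forms act symmetrically. By \cite[Theorem 4.3]{W}, a structure with constant dilaton is weakly integrable if and only if
\begin{equation}\label{spinor}
\nabla^\pm_X\Psi_\pm:=\nabla_X\Psi_\pm\pm\tfrac14(X\hook T)\cdot\Psi_\pm=0,\qquad T\cdot\Psi_\pm=c_\pm\Psi_\pm.
\end{equation}
Here $\nabla$ is the Levi-Civita connection and $T$ is a closed $3$-form, equal to $H$ when the $B$-field is trivial. The constants $c_\pm$ satisfy $|c_\pm|=2|\lambda|$. They are equal for the even type and opposite for the odd type.

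Put $\sigma_T=\frac12\sum_i(e_i\hook T)\wedge(e_i\hook T)$. We recall three algebraic facts (see \cite{A}). In the Clifford algebra $T\cdot T=|T|^2-2\sigma_T$. The difference $\nabla^\pm_XT-\nabla_XT$ is a constant multiple of $X\hook\sigma_T$. Finally, $\sigma_T=0$ if and only if the bracket defined by $g([X,Y],Z)=T(X,Y,Z)$ satisfies the Jacobi identity.

The following consequence of \eqref{spinor} is well known.

\begin{lemma}\label{ricci}
If \eqref{spinor} holds and $dT=0$, then
$$
Ric(X,Y)=\tfrac12\la X\hook T,Y\hook T\ra,\qquad d*T=0,\qquad |T|=2|\lambda|.
$$
\end{lemma}

\begin{proof}
By \cite[Corollary 3.2]{FI}, for closed $T$ one has
$$
(\nabla^+_XT)\cdot\Psi_+=Ric^+(X)\cdot\Psi_+,\qquad (2\delta T-2\sigma_T+{\rm scal}^+)\cdot\Psi_+=0.
$$
Since $(\nabla^+_XT)\cdot\Psi_+=\nabla_X^+(c_+\Psi_+)=0$, we get $Ric^+=0$. Its symmetric and skew-symmetric parts are the first two equations. Then $\sigma_T\cdot\Psi_+=0$, and so $c_+^2=|T|^2$.
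\end{proof}

\section{Local examples of weakly integrable manifolds}

In this section we construct hypo solutions of \eqref{weak} from affine spheres. For the affine differential geometry involved we refer to \cite{NS,L}.

Let $(\Sigma,h)$ be an oriented Riemannian $3$-manifold and let $f:\Sigma\to\R^4$ be a map. Given a local oriented orthonormal coframe $(x^1,x^2,x^3)$, write $df=\sum x^if_i$. Then $f$ is an {\em elliptic affine sphere}, with affine normal $-f$ and Blaschke metric $h$, if
\begin{equation}\label{affine}
\det(f,f_1,f_2,f_3)=1,\qquad df_i\equiv-x^if\mod (f_1,f_2,f_3).
\end{equation}
In this case
\begin{equation}\label{gauss}
df_i=-x^if+\sum_j(\omega_{ij}+C_{ij})f_j,\qquad C_{ij}=\sum_kC_{ijk}x^k,
\end{equation}
where the $\omega_{ij}$ are the Levi-Civita connection forms of $h$. The {\em Pick form} $C_{ijk}$ is totally symmetric and trace-free, and it vanishes identically only if $f(\Sigma)$ lies in an ellipsoid.

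If $w(p)$ is a positive strictly convex solution of $\det D^2w=w^{-5}$ on an open subset of $\R^3$, then $f=(1,p)/w$ is an elliptic affine sphere. By the Cauchy--Kovalevskaya theorem, local examples therefore depend on arbitrary analytic functions of two variables. On the other hand we have the following result of Calabi, which rests on the theorem of Blaschke and Deicke \cite{D} for compact $\Sigma$.

\begin{theorem}[\cite{C}]\label{calabi}
An elliptic affine sphere whose Blaschke metric is complete is an ellipsoid. In the normalization \eqref{affine} its centre is the origin.
\end{theorem}

Let $q$ be the coordinate on the second factor of $\Sigma\times\R^4$, and set
\begin{equation}\label{model}
\eta=\la f,dq\ra,\qquad y^i=\la f_i,dq\ra,\qquad \theta^i=x^i+iy^i,\qquad H=-2x^{123}.
\end{equation}
The resulting $SU(3)$-structure does not depend on the choice of the coframe $(x^i)$.

\begin{prop}\label{local}
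For every elliptic affine sphere the structure \eqref{model} is hypo, $H$ is closed, and \eqref{weak} holds with $\lambda=1$. If the Pick form is not identically zero, then $H$ is not parallel.
\end{prop}

\begin{proof}
The form $H$ is a constant multiple of the volume form of $\Sigma$, so it is closed. We have $d\eta=\sum x^i\wedge y^i=\omega$ and
$$
\psi_+=x^{123}-\sum_{cyc}x^1\wedge y^{23},\qquad \psi_-=\sum_{cyc}x^{23}\wedge y^1-y^{123}.
$$
Choose the coframe so that $\omega_{ij}=0$ at a given point. There $dx^i=0$ and $dy^i=-x^i\wedge\eta+\sum_jC_{ij}\wedge y^j$. Since $C$ is symmetric and trace-free,
$$
d\psi_-=\Big(-3x^{123}+\sum_{cyc}x^1\wedge y^{23}\Big)\wedge\eta=(H-\psi_+)\wedge\eta.
$$
Moreover $H\wedge\psi_-=2x^{123}\wedge y^{123}=-\frac13\omega^3$. As $H\wedge\omega=0$, the structure is hypo by Lemma \ref{basic}.

The metric is $h+\eta^2+\sum(y^i)^2$, and the leaves of $\ker H$ are the copies of $\R^4$. By \eqref{gauss}, the derivative of their metric in a direction $V\in T\Sigma$ is $2\sum C_{ij}(V)y^iy^j$. If $H$ is parallel, these leaves are totally geodesic and $C=0$.
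\end{proof}

\begin{ex}\label{flat}
For the unit sphere $\Sigma=S^3$ we obtain the unit cotangent bundle $M_0=S^3\times\R^4$ of $\R^4$, with the product metric and the Liouville form $\eta$. The group $SO(4)\ltimes\R^4$ acts on $M_0$ preserving the structure. A discrete subgroup $\Gamma$ acts freely on $M_0$ exactly when the flat orbifold $\Gamma\backslash\R^4$ has at most isolated singular points. Then $\Gamma\backslash M_0$ is the unit cotangent bundle of this orbifold. If it is compact, it is finitely covered by $S^3\times T^4$, by Bieberbach's theorem.
\end{ex}

\section{Hypo $SU(3)$-structures in dimension $7$ and flat orbifolds}

In this section we show that Example \ref{flat} contains all the complete hypo solutions. Let $(\eta,\omega,\psi)$ be a hypo structure on $M$ which satisfies \eqref{weak} with $\lambda=1$ and $dH=0$.

Given an adapted coframe and a complex symmetric matrix $B$, put
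$$
(\psi_1,\psi_2,\psi_3)=(\theta^{23},\theta^{31},\theta^{12}),\qquad B\cdot\psi=\sum B_{\alpha\beta}\,\bar\theta^\beta\wedge\psi_\alpha.
$$
The Reeb flow preserves $\eta$ and $\omega$. Hence
$$
\Lie_R\theta=U\theta+\tfrac i2(\kappa\theta+B\bar\theta),
$$
with $U\in{\mathfrak{su}}(3)$, $\kappa$ real and $B$ symmetric, and so $\Lie_R\psi=\frac i2(3\kappa\psi+B\cdot\psi)$. Since $H$ is horizontal, contracting the second equation of \eqref{weak} with $R$ gives
$$
H=\psi_+-\Lie_R\psi_-=\big(1-\tfrac32\kappa\big)\psi_+-\tfrac12{\rm Re}(B\cdot\psi).
$$
The third equation of \eqref{weak} now says that $\kappa=1$. Therefore
\begin{equation}\label{reeb}
\left\{
\begin{array}{l}
\Lie_R\theta=U\theta+\frac i2(\theta+B\bar\theta),\\[4pt]
\Lie_R\psi=\frac i2(3\psi+B\cdot\psi),\\[4pt]
H=-\frac12{\rm Re}(\psi+B\cdot\psi).
\end{array}\right.
\end{equation}
The form $\eta\wedge\psi$ is closed, and so is its Lie derivative along $R$. Thus
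\begin{equation}\label{closed}
d(\eta\wedge\psi)=0,\qquad d(\eta\wedge B\cdot\psi)=0.
\end{equation}

A change of coframe $\theta\mapsto A\theta$, with $A\in SU(3)$, replaces $B$ by $ABA^T$. Let $B^\#$ be the cofactor matrix of $B$ and $|B|^2=\sum|B_{\alpha\beta}|^2$. Then $|B|$, $|B^\#|$ and $\det B$ are functions on $M$, and the matrix $\dot B=R(B)-UB-BU^T$ transforms like $B$.

\begin{lemma}\label{types}
One has
\begin{equation}\label{ode}
|B|^2=3,\qquad \dot B=i\big(\overline{B^\#}-B\big).
\end{equation}
Moreover, either $M$ is covered by adapted coframes with $B={\rm Id}$, or it is covered by adapted coframes with $B={\rm diag}(\sqrt3,0,0)$.
\end{lemma}

\begin{proof}
Choose the coframe so that $U=0$ along a given Reeb orbit and, using Takagi's factorization, $B={\rm diag}(b_1,b_2,b_3)$ at a given point of it. At this point \eqref{reeb} gives
$$
\Lie_R(B\cdot\psi)=\dot B\cdot\psi+\tfrac i2B\cdot\psi-\tfrac i2|B|^2\psi+i\sum_{cyc}b_2b_3\,\theta^1\wedge\bar\psi_1.
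$$
The last term is the complex conjugate of $-i\,\overline{B^\#}\cdot\psi$. By Lemma \ref{basic},
$$
0=-2\Lie_RH={\rm Re}\Big(\tfrac i2(3-|B|^2)\psi+\big(\dot B+iB-i\overline{B^\#}\big)\cdot\psi\Big).
$$
The components of type $(3,0)$ and $(2,1)$ give \eqref{ode}.

From \eqref{ode} we get
$$
0=R(|B|^2)=6\,{\rm Im}\det B,\qquad R(\det B)=i\big(|B^\#|^2-3\det B\big).
$$
By the first equation $\det B$ is real on $M$. The second then forces $|B^\#|^2=3\det B$. With $a_\alpha=|b_\alpha|^2$ it follows that
$$
\sum_{cyc}(a_1a_2-a_2a_3)^2=2|B^\#|^4-6|B|^2|\det B|^2=0.
$$
So either $a_1=a_2=a_3=1$ and $\det B=1$, or two of the $a_\alpha$ vanish. These conditions describe the $SU(3)$-orbits of ${\rm Id}$ and of ${\rm diag}(\sqrt3,0,0)$. Since $\det B$ is continuous, only one of the two orbits occurs on $M$, and the coframes in the statement can be chosen smoothly.
\end{proof}

\begin{lemma}\label{rankone}
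If $g$ is complete, the case $B={\rm diag}(\sqrt3,0,0)$ does not occur.
\end{lemma}

\begin{proof}
Suppose that it does. The forms $\theta^1=x+iy$ and $\sigma=\theta^{23}$ are determined up to a common sign. After passing to a double cover if necessary, they are globally defined. Equation \eqref{ode} becomes $UB+BU^T=iB$, so that $U_{11}=\frac i2$ and $U_{12}=U_{13}=0$. By \eqref{reeb},
$$
\Lie_Rx=-\mu y,\qquad \mu=1-\tfrac{\sqrt3}2>0.
$$
Since $\psi=\theta^1\wedge\sigma$ and $B\cdot\psi=\sqrt3\,\bar\theta^1\wedge\sigma$, the form $\Phi=\eta\wedge x\wedge\sigma$ is closed by \eqref{closed}.

Let $Y$ be the unit vector field dual to $y$. It is complete. As $Y\hook\Phi=0$, we have $\Lie_Y\Phi=0$. The real $1$-forms whose wedge product with $\Phi$ vanishes are the combinations of $\eta$ and $x$. Hence the flow of $Y$ preserves $D=\ker\eta\cap\ker x$. We have $\Lie_Y\eta=Y\hook\omega$ and $(\Lie_Yx)(R)=dx(Y,R)=\mu$, so
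$$
\Lie_Y\eta=-x,\qquad \Lie_Yx=-px+\mu\eta
$$
for a real function $p$. It follows from $\Lie_Y\Phi=0$ that $\Lie_Y\sigma=p\sigma$ on $D$. Moreover
$$
\Lie_Y\omega=-dx,\qquad \Lie_Y^2\omega=dp\wedge x-p\,\Lie_Y\omega-\mu\omega.
$$

Fix an orbit of $Y$ and use the flow to identify the $4$-dimensional spaces $D/\R Y$ along it. The forms $\omega$ and $\sigma$ induce curves of $2$-forms $w(t)$ and $\sigma(t)$, $t\in\R$, on a fixed vector space, and
$$
\sigma'=p\sigma,\qquad w''=-pw'-\mu w,\qquad w^2=\tfrac12\sigma\wedge\bar\sigma.
$$
The complex structure defined by $\sigma(t)$ is constant, and $w(t)$ is a positive $(1,1)$-form for it. The first and third equations give $w\wedge w'=pw^2$. So $w'-pw$ is a primitive $(1,1)$-form and has non-positive square, that is, $(w')^2\leq p^2w^2$. Consequently
$$
(w^2)''=2(w')^2+2w\wedge w''\leq-2\mu w^2<0.
$$
This is impossible, since no positive function on $\R$ is strictly concave.
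\end{proof}

We can now answer the question of \cite{FT}.

\begin{theorem}\label{main1}
Let $M$ be a $7$-manifold with a hypo $SU(3)$-structure whose metric is complete. The generalized $G_2$-structure \eqref{rho} is weakly integrable with respect to a closed $3$-form if and only if, up to rescaling, $M$ is isomorphic to the unit cotangent bundle $\Gamma\backslash M_0$ of a complete oriented flat $4$-orbifold with at most isolated singular points.
\end{theorem}

\begin{proof}
One implication is Example \ref{flat}. For the other, by Lemmas \ref{types} and \ref{rankone} we can use coframes $\theta^i=x^i+iy^i$ with $B={\rm Id}$. They are unique up to $SO(3)$. By \eqref{ode} we have $U+U^T=0$, so $U$ is real. Then \eqref{reeb} gives
\begin{equation}\label{shear}
\Lie_Rx=Ux,\qquad \Lie_Ry=Uy+x,\qquad H=-2x^{123}.
\end{equation}
Since ${\rm Im}(B\cdot\psi-\psi)=4y^{123}$, the form $\Phi=\eta\wedge y^{123}$ is closed by \eqref{closed}. Its kernel $\mathcal X$ is therefore an integrable distribution of rank $3$. Let $\pi:W\to Q$ be the projection of a foliation chart onto its space of plaques. Then $\Phi$ is the pull-back of a volume form on $Q$.

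\smallskip
{\em Step 1: the leaves of $\mathcal X$ are affine spheres.} The forms $\eta,y^1,y^2,y^3$ annihilate $\mathcal X$. At $p\in W$ they define a basis $f,f_1,f_2,f_3$ of $T^*_{\pi(p)}Q$ of unit volume. Along a plaque these are functions with values in a fixed vector space, and their derivatives in a direction $V\in\mathcal X$ are given by $V\hook d\eta$ and $V\hook dy^i$. By \eqref{shear},
$$
V\hook d\eta=\sum x^i(V)y^i,\qquad dy^i(V,R)=-(\Lie_Ry^i)(V)=-x^i(V).
$$
Thus $df=\sum x^if_i$ and \eqref{affine} holds along the plaque.

The linear holonomy of the foliation preserves the volume. So $f$ continues to an elliptic affine sphere defined on the universal cover of the whole leaf, whose Blaschke metric $\sum(x^i)^2$ is induced by $g$. The leaves of a foliation of a complete manifold are complete. By Theorem \ref{calabi}, $f$ takes values in the unit sphere of an inner product on $T^*_{\pi(p)}Q$.

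Differentiating $\la f,f\ra=1$ twice along the plaque, we get $\la f,f_i\ra=0$ and $\la f_i,f_j\ra=\delta_{ij}$. Hence
$$
\eta^2+\sum(y^i)^2=\pi^*g_Q
$$
for a Riemannian metric $g_Q$ on $Q$. The map $f$ is a local diffeomorphism from $W$ to the unit cotangent bundle of $g_Q$. It pulls the Liouville form back to $\eta$, and so it takes the Reeb flow to the geodesic flow.

\smallskip
{\em Step 2: $g_Q$ is flat.} Transport a vector $Z\in\ker\eta_p$ by the Reeb flow and project it to $Q$. This gives a normal Jacobi field $J(t)$ along the geodesic with initial velocity $\pi_*R_p$. By \eqref{shear},
\begin{equation}\label{jacobi}
|J(t)|^2=\sum\big(y^i(Z)+t\,x^i(Z)\big)^2.
\end{equation}
For a unit vector $Z\in\mathcal X_p$ we get $|J(t)|^2=t^2$. Compare this with the expansion $|J(t)|^2=t^2-\frac13\,{\rm sec}\,t^4+O(t^5)$, where ${\rm sec}$ is the curvature of the plane spanned by $\pi_*R_p$ and $J'(0)$. We see that ${\rm sec}=0$.

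The map $Z\mapsto J'(0)$ is an isometry from $\mathcal X_p$ onto $(\pi_*R_p)^\perp$. As $p$ moves in its plaque, $\pi_*R_p$ fills an open subset of the unit sphere. So the sectional curvature vanishes on an open set of planes at each point, and $g_Q$ is flat.

\smallskip
{\em Step 3: conclusion.} Shrinking $W$, choose Euclidean coordinates $q$ on $Q$ with $\Phi=dq^{1234}$. Then $(f,q)$ maps $W$ to $S^3\times\R^4$, and $\eta=\la f,dq\ra$, $y^i=\la f_i,dq\ra$. In these coordinates $J(t)=dq(Z)+t\,df(Z)$. The coefficient of $t^2$ in \eqref{jacobi} gives $\sum(x^i)^2=|df|^2$ on $\ker\eta$, and both sides have $R$ in their kernel. Hence $g=|df|^2+|dq|^2$. The forms $x^i$ are determined by $g$, $d\eta$ and the $y^i$. So $(f,q)$ is a local isomorphism of $SU(3)$-structures from $W$ to $M_0$.

An isomorphism between connected open subsets of $M_0$ preserves $g$, $\Phi$ and $\eta$. It is therefore the cotangent lift of an element of $SO(4)\ltimes\R^4$. Since $M$ is complete and $M_0$ is simply connected, the developing map identifies the universal cover of $M$ with $M_0$, and $\pi_1(M)$ with a discrete subgroup of $SO(4)\ltimes\R^4$ acting freely on $M_0$.
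\end{proof}

\begin{rem}
Completeness cannot be omitted, by Proposition \ref{local}. The subgroup $SU(2)\ltimes{\mathbb H}$ of $SO(4)\ltimes\R^4$ acts simply transitively on $M_0$, and the compact examples of \cite{FT} correspond to orbifolds $T^4/\Z_p$ with $\Z_p\subset SU(2)$ and $p$ prime. Note that an invariant lattice exists only if the trace $4\cos(2\pi/p)$ is an integer, that is, for $p=2,3$.
\end{rem}

\section{Weak integrability and the fundamental group}

In this section we consider arbitrary solutions of \eqref{spinor} with $dT=0$. Until Theorem \ref{main2} we assume that $M$ is complete and has a parallel unit vector field $K$. We will show that $T$ is parallel.

Rescale so that $|\lambda|=1$ and put $\tau=\frac12T$. By Lemma \ref{ricci}, $\tau$ is closed, co-closed and of unit norm, and $Ric(K,K)=0$ implies $K\hook\tau=0$. Hence $K$ is parallel for $\nabla^\pm$ and anticommutes with $\tau$. Replacing either spinor by its product with $K$ if necessary, we may assume that
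$$
\nabla_X\Psi_\pm=\mp\tfrac12(X\hook\tau)\cdot\Psi_\pm,\qquad \tau\cdot\Psi_\pm=\Psi_\pm.
$$

Define a function $u$ and a $1$-form $v$ by
$$
u=\la\Psi_+,\Psi_-\ra,\qquad v(Y)=\la Y\cdot\Psi_+,K\cdot\Psi_-\ra.
$$
Since $Y\cdot\tau+\tau\cdot Y=-2Y\hook\tau$, we have
$$
du(Y)=-\la(Y\hook\tau)\cdot\Psi_+,\Psi_-\ra=\la Y\cdot\Psi_+,\Psi_-\ra.
$$
In particular $du(K)=0$ and $\Psi_-=(u+du)\cdot\Psi_+$. For a $2$-form $\gamma$ one has $Y\cdot\gamma+\gamma\cdot Y=2Y\wedge\gamma$. Differentiating once more we obtain
\begin{equation}\label{hessian}
\begin{array}{l}
(\nabla_Xdu)(Y)=-\la(Y\wedge(X\hook\tau))\cdot\Psi_+,\Psi_-\ra,\\[4pt]
(\nabla_Xv)(Y)=-\la(Y\wedge(X\hook\tau))\cdot\Psi_+,K\cdot\Psi_-\ra.
\end{array}
\end{equation}
It follows that
\begin{equation}\label{isopar}
|du|^2=1-u^2,\qquad {\rm tr}\,\nabla du=-3u.
\end{equation}
By the second equation the open set $M^\circ=\{|u|<1\}$ is dense. On $M^\circ$ write $u=\cos r$, with $0<r<\pi$, and put
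$$
N={\rm grad}\,r,\qquad c=\cot r,\qquad k=\frac1{\sin r}.
$$
Then $N$ is a unit geodesic vector field orthogonal to $K$, and
$$
\Psi_\pm=\big(\cos\tfrac r2\pm\sin\tfrac r2\,N\big)\cdot\Psi
$$
for a unit spinor $\Psi$.

These data define an $SU(2)$-structure on $M^\circ$. Let $L$ be the vector field with $L\cdot\Psi=N\cdot K\cdot\Psi$. Then $N,L,K$ are orthonormal, and we denote their orthogonal complement by $E$. The $+1$-eigenspace of $N\cdot L\cdot K$ is
$$
\Delta_0={\rm span}\,(\Psi,\ N\cdot\Psi,\ L\cdot\Psi,\ K\cdot\Psi).
$$
On $\Delta_0$ one has $N\cdot K=L$, $L\cdot N=K$ and $K\cdot L=N$. Forms of odd degree on $E$ map $\Delta_0$ to $\Delta_0^\perp$, and forms of even degree preserve $\Delta_0$.

Orient $E$ so that, in the splitting $\Lambda^2E=\Lambda^+\oplus\Lambda^-$, the anti-self-dual forms annihilate $\Delta_0$. There is an orthogonal frame $\omega_1,\omega_2,\omega_3$ of $\Lambda^+$, with $|\omega_i|^2=2$, such that for all $\gamma\in\Lambda^2E$
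\begin{equation}\label{action}
\gamma\cdot\Psi=-(\gamma_1N+\gamma_2L+\gamma_3K)\cdot\Psi,\qquad \gamma_i=\la\gamma,\omega_i\ra.
\end{equation}

\begin{lemma}\label{algebra}
Let $P$ be a $3$-form at a point of $M^\circ$ such that $K\hook P=0$ and $P\cdot\Psi_\pm=\epsilon\Psi_\pm$, with $\epsilon\in\R$. Then
$$
P=N\wedge\big(\tfrac\epsilon2\omega_1+b\big)+L\wedge a,\qquad a,b\in\Lambda^-.
$$
\end{lemma}

\begin{proof}
Write $P=P'+P''$, with $P'=N\wedge\beta+N\wedge L\wedge\xi$ and $P''=L\wedge a+\chi$, where $\beta,\xi,a,\chi$ are forms on $E$. The vector $N$ commutes with $P'$ and anticommutes with $P''$. Since $P$ acts as $\epsilon$ on both $\Psi$ and $N\cdot\Psi$, we get $P'\cdot\Psi=\epsilon\Psi$ and $P''\cdot\Psi=0$. The components in $\Delta_0^\perp$ give $\xi=0$ and $\chi=0$, because a non-zero decomposable form acts invertibly. The components in $\Delta_0$ give the claim, by \eqref{action}.
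\end{proof}

In particular,
\begin{equation}\label{tau}
\tau=N\wedge\beta+L\wedge a,\qquad \beta=\tfrac12\omega_1+b,\qquad |a|^2+|b|^2=\tfrac12,
\end{equation}
for sections $a,b$ of $\Lambda^-$. Given $2$-forms $\gamma,\gamma'$ on $E$, put $(\gamma\circ\gamma')(X,Y)=\la X\hook\gamma,Y\hook\gamma'\ra$.

\begin{lemma}\label{derivatives}
The fields $N$ and $L$ are parallel in the directions $N,L,K$. The endomorphisms $\nabla N$ and $\nabla L$ preserve $E$, and for $X,Y\in E$
$$
\begin{array}{l}
g(\nabla_XN,Y)=(c\,\beta\circ\omega_1+k\,a\circ\omega_2)(X,Y),\\[4pt]
g(\nabla_XL,Y)=(c\,a\circ\omega_1-k\,\beta\circ\omega_2)(X,Y).
\end{array}
$$
\end{lemma}

\begin{proof}
We have $K\cdot\Psi_-=(\cos\frac r2\,K+\sin\frac r2\,L)\cdot\Psi$. The relations on $\Delta_0$ and \eqref{action} give
$$
du=-\sin r\,N,\qquad v=\cos r\,K+\sin r\,L
$$
and, for $\gamma\in\Lambda^2E$,
$$
\begin{array}{ll}
\la N\cdot\gamma\cdot\Psi_+,\Psi_-\ra=\cos r\,\gamma_1,\quad&\la L\cdot\gamma\cdot\Psi_+,\Psi_-\ra=\gamma_2,\\[4pt]
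\la N\cdot\gamma\cdot\Psi_+,K\cdot\Psi_-\ra=\gamma_2,\quad&\la L\cdot\gamma\cdot\Psi_+,K\cdot\Psi_-\ra=-\cos r\,\gamma_1.
\end{array}
$$
For $X,Y\in E$ we have
$$
Y\wedge(X\hook\tau)=N\wedge Y\wedge(X\hook\beta)+L\wedge Y\wedge(X\hook a),
$$
and the two formulas follow from \eqref{hessian}.

The right-hand sides of \eqref{hessian} vanish if one of $X,Y$ lies in $E$ and the other in $E^\perp$, since the $3$-form then has odd degree in $E$. They also vanish for $X=K$, and for $X=L$ because $a$ annihilates $\Delta_0$. It only remains to note that $\nabla_NN=0$, and that $\nabla_NL$ is orthogonal to $E$, $N$, $K$ and $L$.
\end{proof}

Thus $N,L,K$ commute, and their flows preserve $E$ and $E^\perp$. The derivatives $\nabla_N$ and $\nabla_L$ preserve $\Lambda^\pm$. The next result is a Bochner formula along the flat surfaces tangent to $N$ and $L$.

\begin{prop}\label{bochner}
The forms $a$ and $b$ are linearly dependent at each point, and they are parallel in the directions $N$ and $L$.
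\end{prop}

\begin{proof}
The Lie derivative of a $2$-form along $N$ is the sum of $\nabla_N$ and of the action of $\nabla N$ as a derivation, and similarly for $L$. For $\gamma\in\Lambda^-$ the tensor $\gamma\circ\omega_j$ is symmetric and trace-free, and it acts as a derivation by
$$
\omega_i\mapsto2\delta_{ij}\gamma,\qquad \gamma'\mapsto\la\gamma,\gamma'\ra\omega_j\quad(\gamma'\in\Lambda^-).
$$
It is enough to check this for $\gamma=e^{12}-e^{34}$ and $\omega_j=e^{12}+e^{34}$, when $\gamma\circ\omega_j={\rm diag}(1,1,-1,-1)$. Furthermore $\omega_1\circ\omega_1$ is the metric of $E$, while $\omega_1\circ\omega_2=\pm\omega_3$ preserves $\Lambda^+$ and annihilates $\Lambda^-$.

By Lemma \ref{derivatives} we therefore have, for any section $\gamma$ of $\Lambda^-$,
\begin{equation}\label{lie1}
\begin{array}{l}
\Lie_N\gamma=\nabla_N\gamma+c\gamma+c\la b,\gamma\ra\omega_1+k\la a,\gamma\ra\omega_2,\\[4pt]
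\Lie_L\gamma=\nabla_L\gamma+c\la a,\gamma\ra\omega_1-k\la b,\gamma\ra\omega_2.
\end{array}
\end{equation}
Denoting the component in $\Lambda^-$ by a superscript, we also have
\begin{equation}\label{lie2}
\begin{array}{ll}
(\Lie_N\omega_1)^-=2cb,\quad&(\Lie_N\omega_2)^-=2ka,\\[4pt]
(\Lie_L\omega_1)^-=2ca,\quad&(\Lie_L\omega_2)^-=-2kb.
\end{array}
\end{equation}
Since $L(r)=0$, the component in $\Lambda^-$ of the identity $[\Lie_N,\Lie_L]\gamma=0$ is
\begin{equation}\label{curvature}
[\nabla_N,\nabla_L]\gamma=2(c^2+k^2)\big(\la b,\gamma\ra a-\la a,\gamma\ra b\big).
\end{equation}

If $\gamma,\gamma'$ are $2$-forms on $E$ and $N\wedge\gamma+L\wedge\gamma'$ is closed, then Cartan's formula and $[N,L]=0$ give $\Lie_N\gamma'=\Lie_L\gamma$. We apply this to $\tau$ and to
$$
\pm K\hook*\tau=N\wedge a+L\wedge\big(\tfrac12\omega_1-b\big),
$$
which is closed because $d*\tau=0$, $\Lie_K\tau=0$ and $K$ is a Killing field. We obtain
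$$
\Lie_Na=\Lie_L\big(\tfrac12\omega_1+b\big),\qquad \Lie_N\big(\tfrac12\omega_1-b\big)=\Lie_La.
$$
By \eqref{lie1} and \eqref{lie2}, the components in $\Lambda^-$ are the Cauchy--Riemann equations
$$
\nabla_Na=\nabla_Lb,\qquad \nabla_Nb=-\nabla_La.
$$
They imply
$$
(\nabla_N\nabla_N+\nabla_L\nabla_L)a=[\nabla_N,\nabla_L]b,\qquad(\nabla_N\nabla_N+\nabla_L\nabla_L)b=-[\nabla_N,\nabla_L]a.
$$
Now apply the operator $\frac12(N^2+L^2)$ to the constant function $|a|^2+|b|^2$. By \eqref{curvature},
$$
0=|\nabla_Na|^2+|\nabla_La|^2+|\nabla_Nb|^2+|\nabla_Lb|^2+4(c^2+k^2)\big(|a|^2|b|^2-\la a,b\ra^2\big).
$$
All the terms are non-negative, so they all vanish.
\end{proof}

So far the argument is local. We use completeness to control the derivatives along $E$.

\begin{prop}\label{parallel}
The form $\tau$ is parallel and $\sigma_\tau=0$.
\end{prop}

\begin{proof}
By \eqref{tau}, $\beta\wedge\beta+a\wedge a=(\frac12-|b|^2-|a|^2)\,{\rm vol}_E=0$. The remaining term of $\sigma_\tau$ is a multiple of $N\wedge L\wedge[\beta,a]$, where the bracket is that of ${\mathfrak{so}}(E)$. By Proposition \ref{bochner}, $[\beta,a]=[b,a]=0$. Hence $\sigma_\tau=0$ and $\nabla^\pm\tau=\nabla\tau$.

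It follows that $(\nabla_X\tau)\cdot\Psi_\pm=0$ for every $X$. Also $K\hook\nabla_X\tau=0$. Let $\nabla^E$ be the projection of $\nabla$ to $E$. Applying Lemma \ref{algebra} with $\epsilon=0$ and comparing with the derivative of \eqref{tau}, we get
\begin{equation}\label{nablatau}
\nabla_X\tau=N\wedge\nabla^E_Xb+L\wedge\nabla^E_Xa.
\end{equation}
In particular $\nabla_N\tau=\nabla_L\tau=0$. Moreover $\nabla_K\tau=\Lie_K\tau=0$.

\smallskip
{\em Step 1: $\nabla\tau=0$ at every point $p$ with $u(p)=1$.} The vector fields $Z_1={\rm grad}\,u$ and $Z_2=v-uK$ are smooth on $M$. On $M^\circ$ they are equal to $-\sin r\,N$ and $\sin r\,L$. By density, the identities
$$
\nabla_{Z_j}\tau=0,\qquad g(Z_j,K)=0,\qquad \nabla_{Z_2}Z_1=0,\qquad |Z_j|^2=1-u^2
$$
hold on all of $M$. Both fields vanish at $p$; let $A_j=(\nabla Z_j)_p$. Differentiating the first three identities at $p$, we find that $\nabla_X\tau=0$ for $X\in{\rm im}\,A_j$, that ${\rm im}\,A_j\perp K$, and that $A_1A_2=0$. The Hessian of the last identity gives
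$$
A_1^TA_1=A_2^TA_2=-A_1.
$$
By \eqref{isopar}, ${\rm tr}\,A_1=-3$. So $-A_1$ is an orthogonal projection of rank $3$, and the image of $A_2$ is a $3$-dimensional subspace of its kernel. Hence ${\rm im}\,A_1$, ${\rm im}\,A_2$ and $K$ span $T_pM$, which proves the claim.

\smallskip
{\em Step 2: $\nabla\tau$ is measured by a tensor which is invariant under the flow of $N$.} Locally on $M^\circ$ write $a=a_0n$ and $b=b_0n$, where $n$ is a section of $\Lambda^-$ with $|n|^2=2$, and $a_0^2+b_0^2=\frac14$. The form $n$ is unique up to sign. It is the fundamental form of an orthogonal complex structure $I$ on $E$.

Put $d_E=\sum_{i=1}^4e^i\wedge\nabla^E_{e_i}$, for an orthonormal frame $(e_i)$ of $E$. By \eqref{nablatau}, the equation $d\tau=0$ gives $d_E(a_0n)=d_E(b_0n)=0$. Multiplying by $a_0$ and $b_0$ respectively and adding, we get $d_En=0$. Then $a_0$ and $b_0$ are constant along $E$, and
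$$
\nabla_X\tau=(b_0N+a_0L)\wedge\nabla^E_Xn,\qquad X\in E.
$$
Let $\mathcal N$ be the Nijenhuis tensor of $I$ formed with the projected bracket
$$
[X,Y]_E=\nabla^E_XY-\nabla^E_YX
$$
of sections of $E$. The usual formula for the derivative of an almost Hermitian structure \cite[Chapter IX, Proposition 4.2]{KN} is algebraic in $\nabla^EI$, so it applies here. As $d_En=0$, it shows that $g((\nabla^E_XI)Y,Z)$ is a fixed non-zero multiple of $g(\mathcal N(Y,Z),IX)$. Hence $|\mathcal N|$ is a fixed positive multiple of $|\nabla\tau|$.

By Proposition \ref{bochner}, $\nabla_NI=0$. By Lemma \ref{derivatives}, the restriction of $\nabla N$ to $E$ is a combination of the identity and of the endomorphisms $n\circ\omega_j$, which commute with $I$. So the flow of $N$ preserves $I$. Since it preserves $E$ and $E^\perp$, it also preserves $\mathcal N$.

\smallskip
{\em Step 3: conclusion.} Any point of $M^\circ$ can be written as $\alpha(t_0)$, where $\alpha:[0,t_0]\to M$ is a geodesic with $u(\alpha(t))=\cos t$ which is an integral curve of $N$ for $t>0$. Here we use completeness. For $0<t\leq t_0$ the flow gives a complex linear isomorphism
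$$
F_t:E_{\alpha(t_0)}\to E_{\alpha(t)},
$$
with singular values $s_1(t)\geq s_2(t)>0$. The fields $F_tX$ are Jacobi fields along $\alpha$, so $s_1(t)$ is bounded as $t\to0$.

The tensor $\mathcal N$ is skew-symmetric and antilinear in each variable. We may therefore normalize its norm as $|\mathcal N|=|\mathcal N(X_1,X_2)|$, for any unitary basis $X_1,X_2$ of $E$. Taking a basis of singular vectors of $F_t$ and using the invariance of $\mathcal N$, we obtain
$$
|\mathcal N|_{\alpha(t)}=\frac{|F_t\,\mathcal N(X_1,X_2)|}{s_1(t)s_2(t)}\geq\frac{|\mathcal N|_{\alpha(t_0)}}{s_1(t)}.
$$
By Steps 1 and 2 the left-hand side tends to zero as $t\to0$. Hence $\mathcal N$ and $\nabla\tau$ vanish at $\alpha(t_0)$. Since $M^\circ$ is dense, $\tau$ is parallel.
\end{proof}

We can now prove the classification.

\begin{theorem}\label{main2}
Let $M$ be a compact $7$-manifold with infinite fundamental group. Suppose that $M$ carries a generalized $G_2$-structure of even or odd type, with constant dilaton, which is weakly integrable with respect to a closed $3$-form. Then the universal cover of $M$ is isometric to one of the products
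$$
S^3(R_1)\times\R^4,\quad R_1^{-2}=\lambda^2,\qquad\quad S^3(R_1)\times S^3(R_2)\times\R,\quad R_1^{-2}+R_2^{-2}=\lambda^2,
$$
where $S^3(R_j)$ is the round sphere of radius $R_j$. For suitable orientations of the spheres, $T=\sum_j\frac2{R_j}{\rm vol}_{S^3(R_j)}$. In particular, both connections $\nabla^\pm$ are flat. The same conclusions hold if $M$ is only assumed to be complete and its universal cover contains a line.
\end{theorem}

\begin{proof}
In both cases the universal cover $\tilde M$ contains a line. By Lemma \ref{ricci}, $Ric\geq0$, so the splitting theorem \cite{CG} gives a parallel unit vector field $K$ on $\tilde M$. By Proposition \ref{parallel}, $T$ is parallel and defines on each tangent space a non-abelian Lie algebra with an invariant inner product. In dimension $7$ this algebra is ${\mathfrak{su}}(2)\oplus\R^4$ or ${\mathfrak{su}}(2)\oplus{\mathfrak{su}}(2)\oplus\R$.

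The centre and the simple ideals are parallel distributions, and $\tilde M$ splits accordingly by de Rham's theorem. By Lemma \ref{ricci}, each simple ideal gives a $3$-dimensional Einstein factor of positive curvature. This is a round sphere, and $|T|=2/R_j$ on it. The central factor is Ricci-flat, has dimension at most $4$ and carries the parallel field $K$, so it is flat. The relation between the radii is the equation $|T|=2|\lambda|$. Finally, $\nabla^\pm$ are the flat connections defined by left and right translations on the group $\tilde M$.
\end{proof}

\begin{rem}
Every geometry in Theorem \ref{main2} occurs, for both parities, on the compact groups $S^3\times T^4$ and $S^3\times S^3\times S^1$. Indeed, on these groups $T$ is parallel for $\nabla^\pm$, and it acts on spinors with the two eigenvalues $\pm|T|$. One solves \eqref{spinor} by taking one left-invariant and one right-invariant eigenspinor. For the odd type these spinors are orthogonal, so the structure has the form \eqref{rho}. On $S^3\times S^3\times S^1$ it is not hypo, by Theorem \ref{main1}. Thus the condition \eqref{hypo} cannot be removed from that theorem.
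\end{rem}

\begin{rem}\label{open}
By Theorem \ref{main2}, a compact solution with constant dilaton on which $\nabla^+$ or $\nabla^-$ is not flat has finite fundamental group. The product of $S^3$ with a $K3$ surface is such a solution, of even type. We do not know whether it is the only one up to finite covers.
\end{rem}

\end{document}
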